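\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\6}{\partial}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}

\newtheoremstyle{colon}{8pt}{8pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:} }{\ \rule{4pt}{4pt}\par\medskip}
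\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:} }

\begin{document}

\begin{center}
{\LARGE\bf Anti-invariant harmonic forms\\[2mm]
on almost complex 4-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract} \\
Let $(M,I)$ be a compact almost complex 4-manifold, and $h^-$ the
dimension of the space of closed real forms of type $(2,0)+(0,2)$.
Dr\u aghici, Li and Zhang conjectured that $I$ is integrable when
$h^-\geq 3$. We disprove this conjecture and find its sharp
replacement. Using the Hodge components of $d^2=0$, we show that for
$h^-\geq 6$ either $I$ is integrable, or $c_1^2\leq 0$ and $M$ is
partitioned into pseudoholomorphic curves, almost all of arithmetic
genus one. The second case occurs with arbitrarily large $h^-$. The
number 6 cannot be lowered: real bitangents to a quartic threefold
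give a non-integrable structure with $h^-=5$ and $c_1^2=8$.
\end{minipage}
}

{\small\tableofcontents}

\section{Introduction}

\subsection{Anti-invariant cohomology}

Throughout the paper, $(M,I)$ is a compact connected almost complex
manifold of real dimension 4. A real 2-form is called
{\bf anti-invariant} if it has type $(2,0)+(0,2)$. Such a form is
self-dual for every Hermitian metric. Therefore, a closed
anti-invariant form is harmonic, and is determined by its cohomology
class.

\begin{definition}
Denote by $V\subset H^2(M,\R)$ the space of closed anti-invariant
forms. It is called {\bf the anti-invariant cohomology} of $(M,I)$.
We write $h^-:=\dim_\R V$.
\end{definition}

This space was introduced by T.-J. Li and W. Zhang (\cite{LZ}), in
their work on tamed and compatible symplectic forms. Dr\u aghici, Li
and Zhang proved that $H^2(M,\R)$ is the direct sum of $V$ and the
space of classes of closed $(1,1)$-forms, and that $h^-\leq b^+-1$ if
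$I$ is tamed by a symplectic form (\cite{DLZ1}).

In \cite{DLZ2} they made two conjectures about the size of $V$. The
first, that $h^-=0$ for generic $I$, was proved by Tan, Wang, Zhang and
Zhu (\cite{TWZZ}). The second is the subject of this paper.

\begin{conjecture}[Dr\u aghici--Li--Zhang]\label{conj}
If $h^-\geq 3$, then $I$ is integrable.
\end{conjecture}

\subsection{Examples and earlier results}

The evidence for Conjecture \ref{conj}, and its known limits, are as
follows.

\begin{enumerate}
\item When $I$ is integrable, $V$ consists of the real parts of
holomorphic 2-forms, and $h^-=2p_g$.

\item There are non-integrable structures with $h^-=1$ and $h^-=2$.
If $I$ shares a Hermitian metric with an integrable structure, the
conjecture holds for $I$ (\cite{DLZ2}).

\item Bonthrone and Zhang proved that the zero set of a non-zero
$\alpha\in V$ is a pseudoholomorphic curve in the canonical class,
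exactly as on a complex surface (\cite{BZ}). We depend on this theorem.

\item Hind and Tomassini found a non-integrable structure on $\R^4$
with infinitely many independent closed anti-invariant forms, and
compact examples with large $h^-$ in real dimension 6 (\cite{HT}).
Proposition \ref{ex-elliptic} below is a compact relative of their
first example.
\end{enumerate}

We know of no earlier compact counterexample in dimension 4, and of no
earlier theorem deducing integrability from a lower bound on $h^-$ for
general $I$.

\subsection{Local structure of the Nijenhuis tensor}

We write the Hodge components of the de Rham differential as
\[
d=N+\6+\bar\6+\bar N,\qquad N=d^{2,-1},\quad \bar N=d^{-1,2}.
\]
The derivations $N$, $\bar N$ are $C^\infty(M)$-linear, and vanish
precisely when $I$ is integrable. In dimension 4, the bundles
$K:=\Lambda^{2,0}(M)$ and $\Lambda^{0,2}(M)$ have rank one. Given a
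local frame $\Theta$ of $\Lambda^{0,2}(M)$, there is a unique
$(1,0)$-vector field $Y$ such that
\begin{equation}\label{NY}
\bar N\gamma=\Theta\wedge\iota_Y\gamma
\qquad\text{for all $(p,0)$-forms $\gamma$}.
\end{equation}
Indeed, this defines $Y$ for $p=1$, and the case $p=2$ is the Leibniz
rule. Cartan's formula gives
\begin{equation}\label{bracket}
[\bar W_1,\bar W_2]^{1,0}=-\Theta(\bar W_1,\bar W_2)\,Y
\end{equation}
for all $(0,1)$-vector fields $\bar W_1,\bar W_2$. On the open set
where $N\neq0$, the fields $\Re Y$, $\Im Y$ span an $I$-invariant
distribution $D$ of real rank 2, independent of $\Theta$.

\subsection{The Hodge components of $d^2$ and integrability}

Our results settle Conjecture \ref{conj} and determine what is true in
its place. The main one is Theorem \ref{main}: {\em if $h^-\geq6$ and
$I$ is not integrable, then $M$ is a disjoint union of connected
pseudoholomorphic curves, all but countably many of which are
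irreducible of square zero and arithmetic genus one; moreover,
$c_1^2\leq0$.} Since $c_1^2=2\chi+3\sigma$, this gives
\begin{equation}\label{short}
2\chi(M)+3\sigma(M)>0\ \text{ and }\ h^-\geq 6
\quad\Longrightarrow\quad I\ \text{is integrable}.
\end{equation}
In Section \ref{sec-ex} we construct non-integrable structures
\begin{itemize}
\item with $h^-\geq3$, on each compact complex surface with
$p_g\geq2$;
\item with $h^-=2g$, on the product of a torus and a curve of genus
$g\geq 2$;
\item with $h^-=5$, on the intersection of a quadric and a quartic in
$\C P^4$, which has $2\chi+3\sigma=8$.
\end{itemize}
Thus the conjecture is false, and neither inequality in \eqref{short}
can be weakened.

One step has a parallel in work of Verbitsky (\cite{V}). On a nearly
K\"ahler manifold, he used the Hodge components of $d^2=0$ to express
commutators of $\6$ and $\bar\6$ through the Nijenhuis tensor. Together
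with his K\"ahler identities, this turns differential conditions on a
harmonic form into pointwise ones, which exclude most Hodge types. We
have no special metric, but the component
\begin{equation}\label{dbar2}
\bar\6^2+\{\6,\bar N\}=0
\end{equation}
plays a similar role. Applied to the ratio of two harmonic forms
from $V$, it gives a pointwise restriction wherever $N\neq0$: the
1-jets of these forms span a space of dimension at most 5
(Section \ref{sec-local}). A sixth form forces $D$ to be integrable.
In Section \ref{sec-leaves} we compute $N$ along the leaves, and deduce
from its smoothness that almost all of them are tori. Section
\ref{sec-main} extends this family of curves to the whole of $M$.

\section{Closed anti-invariant forms and their zeros}

This section collects the standard facts which are needed later.

\subsection{The equation $\bar\6\Phi+N\bar\Phi=0$}

For $\alpha\in V\otimes\C$, put $\Phi_\alpha:=\alpha^{2,0}$. The
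$(2,1)$-part of $d\alpha=0$ is $\bar\6\Phi_\alpha+N\alpha^{0,2}=0$.
Write $\bar\6_{\bar W}:=\iota_{\bar W}\bar\6$; on sections of $K$, this
is the $(0,1)$-part of a connection. By \eqref{NY},
\begin{equation}\label{basic}
\bar\6_{\bar W}\Phi_\alpha=-\alpha^{0,2}(\bar Y,\bar W)\,\bar\Theta
\qquad\text{for all } \bar W\in T^{0,1}M.
\end{equation}
In particular, the derivative of $\Phi_\alpha$ at a zero of $\alpha$ is
complex linear.

Let $\alpha_0,\alpha\in V$. Where $\alpha_0\neq0$, write
$\Phi_\alpha=w\Phi_{\alpha_0}$. Subtracting the equations \eqref{basic}
for these two forms, we find
\begin{equation}\label{ratio}
\bar\6 w=(w-\bar w)\,\nu,\qquad\text{where}\quad
\nu(\bar W)\,\Phi_{\alpha_0}:=
\bar\Phi_{\alpha_0}(\bar Y,\bar W)\,\bar\Theta .
\end{equation}
The $(0,1)$-form $\nu$ does not depend on $\alpha$. It satisfies
$\nu(\bar Y)=0$, and is non-zero wherever $N\neq0$.

A non-zero $\alpha\in V$ is harmonic. By Aronszajn's unique
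continuation theorem (\cite{A}), it vanishes to finite order at every
point.

\subsection{Pseudoholomorphic curves}

An {\bf irreducible curve} $C$ is the image of a generically injective
$I$-holomorphic map $u:\tilde C\to M$, with $\tilde C$ a compact
connected Riemann surface. A {\bf curve} is a finite union of
irreducible ones. We use the following facts (\cite{McD}, \cite{MW},
\cite{NW}).

\begin{description}
\item[(C1)] A curve has finitely many singular points, and arbitrarily
small neighbourhoods which deformation retract onto it. Two distinct
irreducible curves meet in finitely many points, each contributing
positively to the intersection number. Intersections with an
$I$-holomorphic disc not contained in the curve are also positive.

\item[(C2)] One has $2g(\tilde C)-2\leq C^2+K\cdot C$, with equality
only if $u$ is an embedding.

\item[(C3)] Let $t$ be a local coordinate on $\tilde C$. In complex
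coordinates centred at $u(0)$ in which $I$ is standard at the origin,
$u(t)=at^{l+1}+O(|t|^{l+2})$, with $a\neq0$ and $l\geq0$.

\item[(C4)] Through each point, in each complex direction, there passes
a small $I$-holomorphic disc, which can be chosen locally to depend
continuously on the point, in the $C^1$-topology. A small ball contains
no curves, because $I$ is tamed there by an exact form.
\end{description}

By (C1), a homology class of negative square contains at most one
irreducible curve. Hence {\em there are at most countably many
irreducible curves of negative square}.

\begin{theorem}[\cite{BZ}]\label{BZ}
Let $\alpha\in V$ be non-zero. Then its zero set $Z(\alpha)$ is empty
or a curve, and its components $C_i$ carry multiplicities $m_i>0$ such
that $\sum m_iC_i$ is Poincar\'e dual to $c_1(K)$.
\end{theorem}

Consequently, a form $\alpha\in V$ which vanishes at infinitely many
points of an irreducible curve vanishes on all of it.

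\begin{claim}\label{order}
Let $\alpha\in V$ be non-zero, and $C$ a component of $Z(\alpha)$. Then
$\alpha$ has the same order of vanishing at all points of $C$ which are
smooth points of $Z(\alpha)$.
\end{claim}

\begin{pf}
Let $k$ be the order at such a point. By \eqref{basic}, the leading
Taylor term of $\Phi_\alpha$ is a holomorphic polynomial of degree $k$.
Restricting it to a generic complex line, we see that $k$ is the
winding number of $\Phi_\alpha$ along a small meridian of $C$. This
number is locally constant, and the points in question form a connected
set.
\end{pf}

\section{The identity $\bar\6^2=-\{\6,\bar N\}$}\label{sec-local}

In this section and the next two, we assume that $h^-\geq6$ and that
$I$ is not integrable.

\subsection{The 1-jets of closed anti-invariant forms}

Fix a non-zero $\alpha_0\in V$, and an open set $U$ on which both
$\alpha_0$ and $N$ are nowhere zero. We shall shrink $U$ several times.
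Define
\[
x:\;U\longrightarrow \Hom_\R(V,\C),\qquad
\Phi_\alpha=\langle x,\alpha\rangle\,\Phi_{\alpha_0}.
\]
Complete $Y$ to a frame $X,Y$ of $T^{1,0}U$ with $\nu(\bar X)=1$. Then
\eqref{ratio} becomes
\begin{equation}\label{xeq}
\bar Yx=0,\qquad \bar Xx=x-\bar x .
\end{equation}
Put $y:=Yx$ and $z:=Xx$.

\begin{lemma}\label{key}
There are smooth functions $\lambda,\mu$, with $\lambda$ nowhere zero,
such that
\begin{equation}\label{yreal}
\bar y=\lambda y+\mu(x-\bar x).
\end{equation}
\end{lemma}

\begin{pf}
This is \eqref{dbar2} applied to $x$ and evaluated on $\bar X,\bar Y$.
Explicitly, \eqref{bracket} gives
$[\bar X,\bar Y]=\lambda Y+\mu\bar X+\mu'\bar Y$ with $\lambda\neq0$,
while \eqref{xeq} gives
$[\bar X,\bar Y]x=-\bar Y(x-\bar x)=\bar y$.
\end{pf}

Consider the complex spans
\[
\Pi:=\langle x,\bar x,y\rangle\ \subset\
\Pi':=\langle x,\bar x,y,z,\bar z\rangle\ \subset\ \Hom_\R(V,\C).
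\]
By Lemma \ref{key}, both are invariant under conjugation. After
shrinking $U$, they are subbundles of the trivial bundle, and
$\operatorname{rk}\Pi'\leq5$.

\subsection{Integrability of the distribution $D$}

\begin{proposition}\label{local}
There exist a chart $U=B\times\Delta$, where $B\subset\R^2$ and
$\Delta$ are discs, and a smooth map $f:B\to V$, with the following
properties. We write $U_b:=\{b\}\times\Delta$, and denote partial
derivatives of $f$ by subscripts.
\begin{description}
\item[(i)] $N$ is nowhere zero on $U$, and each $U_b$ is tangent to $D$.
\item[(ii)] The forms $f_1(b)$ and $f_2(b)$ vanish on $U_b$.
\item[(iii)] $Z(f_1(b))\cap U=U_b$, and $f_1(b)$ vanishes there to
first order.
\end{description}
\end{proposition}

\begin{pf}
Let $\theta$ be the $(1,0)$-form with $\theta(X)=1$, $\theta(Y)=0$. By
\eqref{xeq}, one has $Wx\equiv\theta(W)z \bmod \Pi$ for every complex
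vector field $W$. Put $\kappa:=\theta([\bar Y,Y])$.

\step{1} All derivatives of sections of $\Pi$ lie in $\Pi'$. For $x$
and $\bar x$ this is clear. For $y$, we have
\begin{equation}\label{Ybary}
\bar Yy=[\bar Y,Y]x\equiv\kappa z \bmod\Pi,\qquad
\bar Xy=y+[\bar X,Y]x\in\Pi'.
\end{equation}
Conjugating these relations and using \eqref{yreal}, we obtain
\begin{equation}\label{Yy}
Yy\equiv\lambda^{-1}\bar\kappa\,\bar z\bmod\Pi,\qquad Xy\in\Pi'.
\end{equation}

\step{2} The three derivatives
\[
\bar Yz=[\bar Y,X]x,\qquad
\bar Xz=X(x-\bar x)+[\bar X,X]x,\qquad
Yz=Xy+[Y,X]x
\]
lie in $\Pi'$ by Step 1. In particular, $Y$ and $\bar Y$ preserve
$\Pi'$.

Suppose that $Xz\in\Pi'$ everywhere. Then all vector fields preserve
$\Pi'$, so it is locally constant. It is real, of rank at most
$5<h^-$, hence annihilates a non-zero $\alpha\in V$. This form vanishes
on an open set, which is impossible. Shrinking $U$, we may assume that
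$Xz\notin\Pi'$ at every point.

\step{3} By Steps 1 and 2,
\[
X\bar Yy=\bar Y(Xy)+[X,\bar Y]y\in\Pi'.
\]
On the other hand, \eqref{Ybary} and Step 1 give
$X\bar Yy\equiv\kappa\,Xz\bmod\Pi'$. Therefore $\kappa=0$. The field
$[\bar Y,Y]$ is purely imaginary, so it is annihilated by $\bar\theta$
as well. Thus $D$ is involutive, and we can choose a chart satisfying
(i).

\step{4} Since $\Pi'$ is preserved by $Y,\bar Y$, it is constant on
each $U_b$. Choose a smooth map $f:B\to V$ which annihilates $\Pi'$ and
has $\langle Xz,f\rangle\neq0$ at some point $p$. Differentiating
$\langle x,f\rangle=0$, and using $dx\in\Pi'$, we find
$\langle x,f_i\rangle=0$. This is (ii).

Differentiating $\langle z,f\rangle=0$ gives
$\langle z,Xf\rangle=-\langle Xz,f\rangle\neq0$ at $p$. After
renumbering the coordinates, $\langle z,f_1\rangle\neq0$ at $p$. This
means that $\Phi_{f_1(b)}$ has non-zero derivative at $p\in U_b$. The
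derivative is complex linear, hence surjective. The implicit function
theorem now gives (iii) in a smaller chart around $p$.
\end{pf}

\section{The Nijenhuis tensor along the leaves of $D$}\label{sec-leaves}

\subsection{A family of compact curves}

We keep the notation of Proposition \ref{local}. Let $C_b$ be the
irreducible component of $Z(f_1(b))$ containing $U_b$. By (iii), the
curves $C_b$ are pairwise distinct. By (ii), the form $f_2(b)$ vanishes
on $C_b$.

\begin{theorem}\label{tori}
For almost all $b\in B$, the curve $C_b$ is an embedded torus with
$C_b^2=K\cdot C_b=0$.
\end{theorem}

The proof occupies the whole of this section. We abbreviate
$\Phi_{ij}:=\Phi_{f_{ij}(b)}$ and $\Phi_{ijk}:=\Phi_{f_{ijk}(b)}$.

Let $P'\subset B\times M$ be the set of pairs $(b,p)$ such that
$p\in C_b$ is a smooth point of $Z(f_1(b))$. By Claim \ref{order}, the
derivative of $\Phi_{f_1(b)}$ at such a point is surjective. Hence the
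set $\{(b,p): p\in Z(f_1(b))\}$ is a smooth 4-manifold near $P'$, and
submerses onto $B$.

The set $P'$ is open in this manifold. Indeed, given $(b,p)\in P'$,
join $p$ to $U_b$ by a path in the fibre of $P'$. For a nearby zero
$(b',p')$, the path deforms to a path of smooth points of $Z(f_1(b'))$
joining $p'$ to $U_{b'}$. Therefore $p'\in C_{b'}$.

At $(b,p)\in P'$, consider the normal line $T_pM/T_pC_b$, identified
with its $(1,0)$-part. Let $n_j$ be the image in this line of a tangent
vector to $P'$ which lifts $\6/\6b^j$. Let $\phi_i$ be the derivative
of $\Phi_{f_i(b)}$ at $p$, for fixed $b$. It is a complex linear map
from the normal line to $K_p$, and $\phi_1$ is invertible. Write
$\phi_2=\zeta\phi_1$, where $\zeta$ is a smooth function on $P'$.

Differentiating the identity $\Phi_{f_i(b)}(p)=0$ on $P'$, we obtain
$\Phi_{ij}=-\phi_i(n_j)$. Since $f_{12}=f_{21}$, this implies
\begin{equation}\label{square}
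n_2=\zeta n_1,\qquad \Phi_{12}=\zeta\Phi_{11},\qquad
\Phi_{22}=\zeta^2\Phi_{11}.
\end{equation}
On $U_b$, the vectors $n_1,n_2$ are independent over $\R$. Thus
$\Phi_{11}\neq0$ and $\zeta\notin\R$ there.

Let $P\subset P'$ be the open set where $\Phi_{11}\neq0$, and
$C_b^\circ$ its fibre over $b$. It is the complement of a finite set in
$C_b$. Put $n:=n_1$, and define a nowhere vanishing $(1,0)$-form on
$C_b^\circ$ by
\[
\vartheta:=\Phi_{11}(n,\cdot)\big|_{TC_b}.
\]

\begin{claim}\label{dense}
The function $\zeta$ is non-real on a dense subset of $C_b^\circ$.
\end{claim}

\begin{pf}
Suppose that it is real on an open subset. As
$\zeta=\Phi_{12}/\Phi_{11}$, equation \eqref{ratio} shows that it is
holomorphic there, hence locally equal to a real constant $c$. Then
$f_{12}(b)-cf_{11}(b)$ vanishes on all of $C_b$, and $\zeta=c$ on $U_b$.
This is a contradiction.
\end{pf}

\subsection{An expression for $N$}

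\begin{proposition}\label{formula}
Along $C_b^\circ$, the vector $Y$ is tangent to $C_b$, and
\begin{equation}\label{star}
\bar\Psi=(\bar\zeta-\zeta)^3\,\vartheta(Y)\,\Theta,
\end{equation}
where
$\Psi:=\Phi_{222}-3\zeta\Phi_{122}+3\zeta^2\Phi_{112}-\zeta^3\Phi_{111}$.
\end{proposition}

\begin{pf}
Consider the map
\[
\ell:=f_{22}-2\zeta f_{12}+\zeta^2f_{11}:\;P\longrightarrow V\otimes\C.
\]
By \eqref{square}, the value of the form $\ell(b,p)$ at $p$ has
components
\[
\ell^{2,0}=0,\qquad \ell^{0,2}=(\zeta-\bar\zeta)^2\,\bar\Phi_{11}.
\]
Let $\xi$ be a complex tangent vector to $P$ which projects to
$r(\6/\6b^2-\zeta\,\6/\6b^1)$ on $B$, for some $r\in\C$, and to a
$(0,1)$-vector $\bar W$ on $M$. Differentiate $\ell^{2,0}=0$ along
$\xi$. The derivative of $\zeta$ is multiplied by
$2\zeta\Phi_{11}-2\Phi_{12}=0$, and does not contribute. Using
\eqref{basic} for the derivative along $M$, we arrive at
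\begin{equation}\label{diffl}
r\Psi=(\zeta-\bar\zeta)^2\,\bar\Phi_{11}(\bar Y,\bar W)\,\bar\Theta .
\end{equation}
First take $r=0$ and $\bar W\in T^{0,1}C_b$. Then \eqref{diffl} and
Claim \ref{dense} show that $Y$ is tangent to $C_b$.

Next take $r=1$. Any lift of $\6/\6b^2-\zeta\,\6/\6b^1$ has normal
component
\[
(n_2+\bar n_2)-\zeta(n_1+\bar n_1)=(\bar\zeta-\zeta)\,\bar n .
\]
Adding a vector tangent to $C_b$, we obtain an admissible $\xi$ with
$\bar W\equiv(\bar\zeta-\zeta)\bar n$ modulo $T^{0,1}C_b$. Since
$\Phi_{11}(Y,n)=-\vartheta(Y)$, equation \eqref{diffl} becomes the
conjugate of \eqref{star}.
\end{pf}

Let $u:\tilde C_b\to C_b$ be the normalization. The operator $\bar\6$
makes $u^*K$ a holomorphic line bundle. Because $Y$ is tangent to
$C_b$, equation \eqref{basic} shows that {\em every $\Phi_\alpha$,
$\alpha\in V$, pulls back to a holomorphic section of $u^*K$.}

\begin{corollary}\label{const}
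The function $\zeta$ is a non-real constant on each $C_b^\circ$. The
section $\Psi$ is holomorphic and non-zero on $\tilde C_b$, the form
$\vartheta$ is holomorphic on $C_b^\circ$, and $N$ has finitely many
zeros on $C_b$.
\end{corollary}

\begin{pf}
The function $\zeta=\Phi_{12}/\Phi_{11}$ and the section $\Psi$ are
meromorphic on $\tilde C_b$. By \eqref{star}, $\Psi$ is non-zero on
$U_b$, and vanishes at every point of $C_b^\circ$ where $\zeta$ is real.
A non-constant meromorphic function is real at infinitely many points.
Hence $\zeta$ is constant, and $\Psi$ is holomorphic. The statement
about $N$ also follows from \eqref{star}.

Fix $b$, and pull the closed form $f_{11}(b)$ back to $P$. Being
anti-invariant, it restricts to zero on all fibres of $P\to B$. By
Cartan's formula, its contractions with lifts of $\6/\6b^1$ and
$\6/\6b^2$ are closed on each fibre. On $C_b^\circ$ these contractions
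are $2\Re\vartheta$ and $2\Re(\zeta\vartheta)$. As $\zeta$ is a non-real
constant, $d\vartheta=0$.
\end{pf}

\subsection{The leaves are tori}

Fix a Hermitian metric on $M$, and let $dA$ be the induced area form on
$C_b$.

\begin{lemma}\label{L2}
For almost all $b$, one has $\int_{C_b^\circ}|n|^2dA<\infty$.
\end{lemma}

\begin{pf}
The projection $P\to M$ is injective over the set where $N\neq0$.
Indeed, two curves $C_b^\circ$, $C_{b'}^\circ$ through such a point are
integral surfaces of the rank 2 distribution $D$. They coincide near
that point, so $b=b'$. By Corollary \ref{const}, the remaining points
have measure zero in $P$. By \eqref{square}, the Jacobian of the
projection is a constant multiple of $|\Im\zeta|\,|n|^2$. Therefore
\[
\int_B|\Im\zeta(b)|\left(\int_{C_b^\circ}|n|^2dA\right)db
\leq \mathrm{const}\cdot\vol(M)<\infty .
\]
\end{pf}

\noindent{\bf Proof of Theorem \ref{tori}:} Choose $b$ as in Lemma
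\ref{L2}, with $C_b^2\geq0$. The second condition excludes only
countably many $b$.

Let $t$ be a coordinate centred at an arbitrary point of $\tilde C_b$,
and let $a$, $l$ be as in (C3). Put $u':=du(\6/\6t)$, and write
$u^*\vartheta=g(t)\,dt$ on the punctured disc. Then $|g|$ is comparable
to $|\Phi_{11}|\,|n|\,|u'|$, and $|n|\,|u'|$ is square integrable.
Thus $g$ extends holomorphically to $t=0$. It follows that $\vartheta$
is a non-zero holomorphic 1-form on $\tilde C_b$, and
$g(\tilde C_b)\geq1$.

Suppose that $\Phi_{11}$ vanishes at $u(0)$. Then
$|\Phi_{11}(u(t))|=O(|t|^{l+1})$. Hence $g/t^{l+1}$ is square
integrable, and therefore holomorphic at $t=0$. Choose the frame
$\Theta$ smooth near $u(0)$, so that $Y$ is smooth there too. Since $Y$
is proportional to $u'$ for $t\neq 0$, equation \eqref{star} can be
written as
\begin{equation}\label{taylor}
(\bar\zeta-\zeta)^3\,g(t)\,Y(u(t))=\frac{\bar\Psi}{\Theta}\;u'(t).
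\end{equation}
Both sides are smooth at $t=0$. The Taylor series of the left hand side
in $t,\bar t$ is divisible by $t^{l+1}$. The lowest term of the right
hand side is a non-zero multiple of $\bar t^{\,m}t^la$, where $m$ is
the order of the holomorphic section $\Psi$ at $0$. This is a
contradiction.

We have shown that $\Phi_{11}$ has no zeros on $C_b$, so
$K\cdot C_b=0$. Theorem \ref{BZ}, applied to $f_1(b)$, and (C1) give
$K\cdot C_b\geq C_b^2\geq0$. Hence $C_b^2=0$. By (C2), $C_b$ is an
embedded torus. \rule{4pt}{4pt}

\section{The integrability theorem}\label{sec-main}

\subsection{Fibres}

\begin{definition}
A connected curve $\Gamma=\bigcup C_i$ is called a {\bf fibre} if it
lies in $Z(\alpha)$ for some non-zero $\alpha\in V$, and there is a
cycle $\hat\Gamma=\sum k_iC_i$ with all $k_i>0$, such that
$K\cdot\hat\Gamma=0$ and $C_i\cdot\hat\Gamma=0$ for all $i$.
\end{definition}

The tori of Theorem \ref{tori} are fibres. Recall Zariski's lemma
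(see \cite[III.8]{BHPV}): a symmetric matrix with non-negative
off-diagonal entries which annihilates a vector with positive entries
is negative semidefinite. Thus the intersection form is negative
semidefinite on the span of the components of a fibre.

\begin{claim}\label{absorb}
Let $\Gamma$ be a fibre, and $\alpha\in V$ a non-zero form. Any
connected curve in $Z(\alpha)$ which meets $\Gamma$ is contained in
$\Gamma$. In particular, distinct fibres are disjoint.
\end{claim}

\begin{pf}
Let $\sum m_jE_j$ be the cycle of Theorem \ref{BZ}. Then
$\sum m_jE_j\cdot\hat\Gamma=0$, and all terms are non-negative. Hence
each $E_j$ is either a component of $\Gamma$ or disjoint from it.
\end{pf}

\begin{proposition}\label{cover}
Every point of $M$ lies on a fibre.
\end{proposition}

\begin{pf}
Let $G$ be the union of all fibres, and $G_0\neq\emptyset$ the union of
the irreducible ones. We prove that $G$ lies in the interior of
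$\bar{G_0}$, and that $\bar{G_0}\subset G$. Then $G$ is open and closed.

\step{1} Suppose that $\alpha_k\to\alpha\neq0$ in $V$, $p_k\to p$, and
$p_k\in Z(\alpha_k)$. Let $T$ be a neighbourhood of the connected
component of $Z(\alpha)$ through $p$. Then for large $k$ the connected
component of $Z(\alpha_k)$ through $p_k$ lies in $T$. To see this,
shrink $T$ so that $\alpha$ has no zeros on its boundary.

\step{2} Let $p$ lie on a fibre $\Gamma$. Take any sequence $p_k\to p$
avoiding all irreducible curves of negative square. Since $h^->2$,
there are unit vectors $\alpha_k\in V$ vanishing at $p_k$. Passing to a
subsequence, we may assume that they converge. Let $\Gamma_k$ be the
connected component of $Z(\alpha_k)$ through $p_k$.

By Step 1 and Claim \ref{absorb}, for large $k$ the curve $\Gamma_k$
lies in a neighbourhood which deformation retracts onto $\Gamma$. The
intersection form is therefore negative semidefinite on the span of its
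components. A component $C\ni p_k$ has $C^2\geq0$. Hence $C^2=0$, and
$C$ is orthogonal to the other components. This gives $\Gamma_k=C$, and
$K\cdot C=0$ by Theorem \ref{BZ}. So $p_k\in G_0$.

Thus all points near $p$, outside countably many curves, belong to
$G_0$, and $p$ is an interior point of $\bar{G_0}$.

\step{3} Let $p_k\to p$, where $p_k$ lies on an irreducible fibre
$F_k\subset Z(\alpha_k)$. We may assume that $\alpha_k\to\alpha\neq0$.
Let $\Gamma=\bigcup E_i$ be the connected component of $Z(\alpha)$
through $p$. If some $F_k$ meets $\Gamma$, then $p\in F_k$ by Claim
\ref{absorb}. Assume that none does.

By Step 1, the curves $F_k$ approach $\Gamma$, so that
$[F_k]=\sum k_i[E_i]$ in a small neighbourhood of $\Gamma$. The
coefficient $k_i$ is the intersection number of $F_k$ with a small
$I$-holomorphic disc transversal to $E_i$ at a smooth point of
$\Gamma$. Therefore $k_i\geq0$ for large $k$.

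These coefficients do not all vanish. By (C4), the diameters of the
connected sets $F_k$ are bounded from below. Along a subsequence, there
are thus points $q_k\in F_k$ converging to a smooth point of $\Gamma$,
lying on some $E_i$. Using a transversal disc through $q_k$, provided by
(C4), we obtain $k_i>0$.

Finally, $E_j\cdot\sum k_iE_i=E_j\cdot F_k=0$ for all $j$. Since
$\Gamma$ is connected, this forces all $k_i$ to be positive. Also,
$K\cdot\sum k_iE_i=K\cdot F_k=0$. Hence $\Gamma$ is a fibre, and
$p\in G$.
\end{pf}

\subsection{Almost complex 4-manifolds with $h^-\geq6$}

We can now assemble the main theorem.

\begin{theorem}\label{main}
Let $(M,I)$ be a compact connected almost complex 4-manifold with
$h^-\geq6$. Then either $I$ is integrable, or both of the following
statements hold.
\begin{description}
\item[(i)] $M$ is a disjoint union of connected pseudoholomorphic
curves. All but countably many of them are irreducible and satisfy
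$C^2=K\cdot C=0$. Uncountably many are embedded tori.
\item[(ii)] $c_1^2(M,I)=2\chi(M)+3\sigma(M)\leq0$.
\end{description}
\end{theorem}

\begin{pf}
Assume that $I$ is not integrable. By Proposition \ref{cover} and Claim
\ref{absorb}, the fibres form a partition of $M$. Each component of a
reducible fibre has negative square, so there are at most countably
many such fibres. Together with Theorem \ref{tori}, this gives (i).

Take a non-zero $\alpha\in V$. Each connected component of $Z(\alpha)$
lies in a fibre. By Zariski's lemma, it makes a non-positive
contribution to the square of the cycle in Theorem \ref{BZ}. This
proves (ii).
\end{pf}

\begin{remark}
In (i) we obtain a partition into curves. We do not claim that it comes
from a smooth map to a Riemann surface, and we do not classify the
non-integrable structures with $3\leq h^-\leq5$.
\end{remark}

\section{Non-integrable structures with $h^-\geq3$}\label{sec-ex}

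\subsection{Perturbations of complex surfaces}

\begin{proposition}\label{ex-three}
Let $M$ be a compact complex surface with $p_g\geq2$. Then its complex
structure is a $C^\infty$-limit of non-integrable almost complex
structures with $h^-\geq3$.
\end{proposition}

\begin{pf}
Let $\Phi$ and $w\Phi$ be independent holomorphic 2-forms. Choose a
coordinate ball on which $\Phi\neq0$ and $w=a+\sqrt{-1}\,b$ is one of
the coordinates. Given a small real function $\rho\neq0$ with compact
support in this ball, put
\[
\alpha_1=\Re\Phi+d\rho\wedge da,\quad
\alpha_2=\Re(\sqrt{-1}\,\Phi),\quad
\alpha_3=\Re(w\Phi)+a\,d\rho\wedge da .
\]
These forms are closed and linearly independent, and
$\alpha_3=a\alpha_1+b\alpha_2$ on the ball. The wedge product is
positive definite on the plane spanned by $\alpha_1,\alpha_2$. Hence
this is the plane of anti-invariant forms of a unique almost complex
structure $I$ close to the given one. It agrees with the given one
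outside the support of $\rho$, and has $h^-\geq3$.

If $I$ were integrable, the ratio $\alpha_2^{2,0}/\alpha_1^{2,0}$ would
be holomorphic on the ball. It equals $\sqrt{-1}$ near the boundary, so
it would be constant. Then $\alpha_1\wedge\alpha_2=0$ and
$\alpha_1^2=\alpha_2^2$, which together mean that
$d\rho\wedge da\wedge\Phi=0$. So $\rho$ is constant on the discs
$w=\mathrm{const}$, and $\rho=0$, contrary to its choice.
\end{pf}

\subsection{Families of elliptic curves}

\begin{proposition}\label{ex-elliptic}
Let $\Sigma$ be a compact Riemann surface of genus $g\geq2$, and $\tau$
a non-constant smooth map from $\Sigma$ to the upper half-plane. Define
$I$ on $\Sigma\times\R^2/{\mathbb Z}^2$ by declaring that
$\Lambda^{1,0}(\Sigma)$ and $dv_1+\tau\,dv_2$ have type $(1,0)$. Then
$I$ is not integrable, and $h^-=2g$.
\end{proposition}

\begin{pf}
The function $\tau$ is not holomorphic, so $d(dv_1+\tau\,dv_2)$ has a
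non-zero $(0,2)$-part. For a $(1,0)$-form $\eta$ on $\Sigma$, the
anti-invariant form $\Re(\eta\wedge(dv_1+\tau\,dv_2))$ is closed if and
only if $\eta$ lies in the kernel of
\[
\eta\longmapsto\big(d\Re\eta,\ d\Re(\tau\eta)\big).
\]
Up to a bundle isomorphism and terms of order zero, this operator is
$\bar\6$ on $K_\Sigma$. Its real index is therefore $2g-2$. Its image
consists of pairs of exact forms, so its cokernel has dimension at
least 2. Hence $h^-\geq2g$. Since $I$ is compatible with a product
symplectic form, $h^-\leq b^+-1=2g$.
\end{pf}

\subsection{Real bitangents to a quartic threefold}

The last example is modelled on the Abel--Jacobi map for lines on a
double cover of $\C P^4$ branched along a quartic. The computation in
Step 2 is Griffiths' reduction of the order of a pole (\cite{G}).

Let $q$ be the Euclidean quadratic form on $\R^5$, and $g$ a real
quartic form such that $M_0:=\{q=g=0\}\subset\C P^4$ is smooth. This
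surface spans $\C P^4$, and has $K={\mathcal O}(1)$ and $c_1^2=8$.

\begin{theorem}\label{ex-five}
The complex structure of $M_0$ is a $C^\infty$-limit of non-integrable
almost complex structures with $h^-=5$.
\end{theorem}

\begin{pf}
Put $F:=q^2+\epsilon g$, with $\epsilon\neq0$ small.

\step{1} {\em The manifold.} Identify the Grassmannian of oriented
planes $S\subset\R^5$ with the quadric $\{q=0\}$, by sending $S$ to
$[e_1+\sqrt{-1}\,e_2]$ for a positive orthonormal basis $e_1,e_2$. By
the inverse function theorem, there is a unique decomposition
\[
F|_S=q_S^2+\rho_S,
\]
where $q_S$ is a quadratic form close to $q|_S$, and $\rho_S$ a small
harmonic quartic. As $\epsilon\to0$, the section $\rho_S/\epsilon$
converges smoothly to the harmonic part of $g|_S$, which vanishes
transversally along $M_0$. Hence $M:=\{S:\rho_S=0\}$ is a submanifold
$C^\infty$-close to $M_0$, and cut out transversally.

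For $S\in M$, let $x\in S\otimes\C$ be a $q_S$-isotropic vector whose
direction is close to $[e_1+\sqrt{-1}\,e_2]$. We choose it locally as a
smooth function on $M$. Then
\begin{equation}\label{bitangent}
F(x+\tau\bar x)=c^2\tau^2,\qquad c:=q_S(x+\bar x)>0 .
\end{equation}
In particular, $dF_x$ vanishes on $S\otimes\C$.

The map $\phi\mapsto\phi(x)$ identifies the tangent space
$\Hom(S,\R^5/S)$ of the Grassmannian with $\C^5/(S\otimes\C)$.
Differentiating $F|_S=q_S^2+\rho_S$ along $\phi$ and evaluating at $x$,
we get $dF_x(\phi(x))=\dot\rho(x)$. Evaluation at $x$ is an isomorphism
from real harmonic quartics to $\C$. It follows that $dF_x\neq0$, and
\[
T_SM=\ker dF_x/(S\otimes\C).
\]
This is a complex vector space, and we obtain an almost complex
structure $I$ on $M$. It tends to that of $M_0$ as $\epsilon\to0$.
Modulo $S\otimes\C$, the form $dx$ has type $(1,0)$.

Choose a constant vector $e$ with $F_e(x)\neq0$, where $F_e:=\6_eF$,
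and put
\[
\Phi(v,v'):=\frac{\det\big(x,e,\bar x,dx(v),dx(v')\big)}{c\,F_e(x)} .
\]
This is a nowhere vanishing $(2,0)$-form, independent of $e$. Replacing
$x$ by $hx$ replaces $\Phi$ by $h^{-1}\Phi$. Thus $s(x)\Phi$ is globally
defined on $M$ for each real linear form $s$ on $\R^5$.

\step{2} {\em The forms $\Re(s(x)\Phi)$ are closed.} Let $\vol$ be the
holomorphic volume form of $\C^5$, and $\Omega$ its contraction with the
Euler field. For a function $H$ homogeneous of degree $-4$, Cartan's
formula gives $d(H\iota_e\Omega)=(\6_eH)\,\Omega$. With
$H:=s/(F_e\sqrt F)$, this reads
\begin{equation}\label{pole}
\frac{s\,\Omega}{F^{3/2}}=-2\,d(H\iota_e\Omega)
+2\,\6_e\!\left(\frac{s}{F_e}\right)\frac{\Omega}{\sqrt F}.
\end{equation}
Pull \eqref{pole} back by $(S,\tau)\mapsto x+\tau\bar x$, for small
$\tau\in\C$, taking $\sqrt F=c\tau$ as in \eqref{bitangent}. For a form
$d\tau\wedge A(\tau)+A'(\tau)$, where $A,A'$ are forms on $M$
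meromorphic in $\tau$, let $\Res$ denote the coefficient of $\tau^{-1}$
in $A$. Then $\Res\circ\,d=-d\circ\Res$.

The last term of \eqref{pole} has no pole. Indeed,
$F_e\Omega=dF\wedge\iota_e\Omega+4F\iota_e\vol$, and the pullbacks of
$F$ and $dF$ are divisible by $\tau$. Directly from the definitions,
$\Res(H\iota_e\Omega)=s(x)\Phi$.

The coefficient of $d\tau$ in the pullback of $\Omega$ is the 3-form
\[
(v_1,v_2,v_3)\longmapsto\det(x,\bar x,Lv_1,Lv_2,Lv_3),\qquad
L:=dx+\tau\,d\bar x .
\]
Write it as $\sum\tau^jT_j$. The form $T_j$ has type $(3-j,j)$, so
$T_0=T_3=0$. Conjugation interchanges $x$ and $\bar x$, so
$T_1=-\bar T_2$. Taking residues in \eqref{pole}, we obtain
\begin{equation}\label{dPhi}
2\,d\big(s(x)\Phi\big)=c^{-3}\Big(s(x)T_2-\bar{s(x)T_2}\Big).
\end{equation}
The right hand side is purely imaginary, hence $\Re(s(x)\Phi)$ is
closed. For small $\epsilon$, the vectors $x$ span $\C^5$, because
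$M_0$ spans $\C P^4$. Therefore $h^-\geq5$.

\step{3} {\em The structure $I$ is not integrable.} Suppose that it is.
The $(1,2)$-part of \eqref{dPhi} gives $T_2=0$. By the definition of
$T_2$, this means that the hyperplane $\ker dF_x$ is equal to its
conjugate at every point. Also, the forms $s(x)\Phi$ are holomorphic, so
$[x]:M\to\C P^4$ is holomorphic. The map $[dF_x]$ to the dual projective
space is then holomorphic and takes real values. It must be constant.
Thus all $x$ lie in one hyperplane, a contradiction.

Since $c_1^2=8>0$, Theorem \ref{main} gives $h^-\leq5$. This completes
the proof of Theorem \ref{ex-five}.
\end{pf}

\end{document}
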